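\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\pp}{{\mathfrak{p}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\qi}{{\mathbf{i}}}
\newcommand{\qj}{{\mathbf{j}}}
\newcommand{\qk}{{\mathbf{k}}}
\begin{document}
\title[Zoll projective structures]
{Zoll projective structures in dimensions three and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53A20, 53C22}
\begin{abstract}
A projective structure is {\em Zoll\/} if all of its geodesics are embedded
circles. LeBrun and Mason generalised the Blaschke conjecture by proving that
the real projective plane carries only one such structure, up to
diffeomorphism. We show that this fails in higher dimensions. On $\RP^3$ and
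$\RP^7$ there are infinite-dimensional families of mutually inequivalent, curved,
real-analytic Zoll projective structures. Their lifts to the sphere have
exceptional geodesics, so Berger's conjecture also fails for affine
connections. On the three-sphere the generic geodesic can be any torus knot.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Two torsion-free connections on a manifold $M$ define the same {\em projective
structure\/} when their geodesics agree up to parameterisation. Following
LeBrun and Mason~\cite{LM}, one calls a projective structure {\em Zoll\/} if
the image of every maximal geodesic is an embedded circle. The tangent lines to
the geodesics then foliate the projectivised tangent bundle by circles, and the
structure is called {\em tame\/} if this foliation is locally trivial. The
basic examples are given by the lines in $\RP^n$ and the great circles
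in~$S^n$.

The Riemannian theory is rigid in two respects. Firstly, a metric on $\RP^n$
whose geodesics are simple, closed, and of equal length has constant curvature.
This was conjectured by Blaschke for surfaces and proved by Green~\cite{Gr}. In
higher dimensions it is due to Berger, Kazdan, Weinstein, and Yang
(see~\cite{B,Y}). In fact it is enough to assume that the geodesics are closed,
as shown by Pries~\cite{P} for $n=2$ and by Lin and Schmidt~\cite{LS}
for~$n\geq4$. Secondly, if all geodesics of a metric on $S^n$ are closed, then
they all have the same length. This is {\em Berger's conjecture\/} for spheres.
It was proved by Gromoll and Grove~\cite{GG} for $n=2$, by Radeschi and
Wilking~\cite{RW} for $n\geq4$, and in a recent preprint of Dittmer~\cite{D}
for~$n=3$.

LeBrun and Mason ask how many Zoll projective structures there are on a given
manifold. For surfaces they find that neither kind of rigidity needs a metric.
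Every Zoll projective structure on a compact surface is tame, which is the
projective counterpart of Berger's conjecture. Every Zoll projective structure
on $\RP^2$ is diffeomorphic to the standard one, a statement that they call the
{\em generalised Blaschke conjecture\/}. Their proofs use Epstein's theorem on
circle foliations of three-manifolds and the uniqueness of the complex
structure on~${\mathbb{CP}}^2$, so they are confined to surfaces. As far as we
know, the following two questions have been open for every~$n\geq3$.
\begin{itemize}
\item Is every Zoll projective structure on $\RP^n$ standard?
\item Is every Zoll projective structure on $S^n$ tame?
\end{itemize}
(Some topological restriction is needed in the second question. The round lens
spaces $L(k,1)$ with $k\geq3$ are Zoll but not tame.)

In this article we answer both questions in the negative for $n=3$ and~$n=7$.
The simplest examples can be described at once. Regard $S^3$ as the unit
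quaternions. The great circles are the curves $t\mapsto e^{tv}x$, where $v$ is
a non-zero imaginary quaternion. Consider instead the curves
\begin{equation}\label{trefoils}
t\longmapsto e^{5tv}\,x\,e^{tv}.\end{equation}
They are the orbits of the periodic vector fields $x\mapsto5vx+xv$. These
fields depend linearly on $v$ and have no zeros, so they parallelise the
sphere. Hence the curves (\ref{trefoils}) are the geodesics of a connection.
They are embedded circles, in $S^3$ and also in~$\RP^3$, and almost all of those
in $S^3$ are trefoil knots.

The description of great circles on $S^3$ and $S^7$ by a parallelism goes back
to Cartan and Schouten~\cite{CS}. The device of composing a geodesic flow with
a commuting periodic flow is familiar from Katok's non-reversible Finsler
metrics~\cite{K}. Here the additional flow depends linearly on the velocity,
which is why the result is again an affine connection.

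Theorem~\ref{explicit} gives one such structure for each positive rational
number. The rest of the article shows that most of them can be deformed,
without losing either the Zoll property or the antipodal symmetry. As for the
classical surfaces of revolution of Darboux, Tannery, and
Zoll~\cite[Chapter~4]{B}, the geodesics close when an equation of Abel type is
satisfied. In our case this equation is nonlinear. We solve it by inverting its
linearisation, as Guillemin~\cite{Gu} did for Zoll metrics on~$S^2$, although
the ordinary implicit function theorem will suffice.
Theorem~\ref{deformations} constructs the deformations, and
Theorem~\ref{inequivalent} and its corollary show that the Zoll projective
structures on $\RP^3$ and $\RP^7$ have infinitely many moduli.

The construction needs a cross product and says nothing about other dimensions.
Nor do we decide whether a {\em tame\/} Zoll projective structure on $\RP^n$
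must be standard.

\section{Parallelisms of the sphere}\label{parallelisms}
Throughout, $n$ is $3$ or~$7$. We identify $\R^n$ with the imaginary
quaternions or octonions. All we need is the resulting skew bilinear cross
product, which satisfies
$$\langle v\times y,v\rangle=0,\qquad
|v\times y|^2=|v|^2|y|^2-\langle v,y\rangle^2,$$
$$v\times(v\times y)=\langle v,y\rangle v-|v|^2y.$$
If $v$ is a unit vector, then $y\mapsto v\times y$ is an orthogonal complex
structure on~$v^\perp$. If $e_1,e_2$ are orthonormal and $e_3=e_1\times e_2$,
then $e_1,e_2,e_3$ span a copy of $\R^3$ with its usual cross product.

Write the points of $S^n$ as $x=(z,y)\in\R\oplus\R^n$. The {\em poles\/} are
where $y=0$ and the {\em equator\/} is where~$z=0$. Let $b$ and $c$ be even
real-analytic functions on $[-1,1]$ with~$b>0$. Consider the following system
for a curve $(z,y,v)$ in $S^n\times\R^n$:
\begin{equation}\label{system}
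\dot z=-\langle v,y\rangle,\qquad
\dot y=zv+b(z)\,v\times y,\qquad
\dot v=c(z)\,\langle v,y\rangle\,v\times y.\end{equation}
\begin{lemma}\label{connection}
The curves $x=(z,y)$ given by \eqref{system} are the geodesics of a
real-analytic torsion-free connection on~$S^n$. This connection descends
to~$\RP^n$.
\end{lemma}
\begin{proof}
The first two equations read $\dot x=E_x(v)$, where $E_x(v)$ is linear in $v$
and orthogonal to~$x$. Since
$$|E_x(v)|^2=\langle v,y\rangle^2+z^2|v|^2+b^2|v\times y|^2
\geq\min(1,b^2)\,|v|^2,$$
the map $E_x:\R^n\to T_xS^n$ is an isomorphism. Differentiate $\dot x=E_x(v)$
in local coordinates and use the third equation. This expresses $\ddot x$ as a
quadratic form in~$v$, and hence in~$\dot x$. Its coefficients are minus the
Christoffel symbols of the required connection. As $b$ and $c$ are even, the
system is preserved by $(z,y,v)\mapsto(-z,-y,v)$.
\end{proof}
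We denote the resulting projective structure, on either manifold,
by~$\pp(b,c)$. Evidently $|v|$ is constant along any solution, so the solutions
exist for all time and we shall always take~$|v|=1$. Then $t$ is arc length for
the auxiliary metric that makes each $E_x$ an isometry. Lengths will refer to
this metric.

Put $s\equiv\langle v,y\rangle$. From (\ref{system}) we have $\dot z=-s$ and
$\dot s=z$. Therefore, after a translation of~$t$,
\begin{equation}\label{harmonic}
z+is=\rho\,e^{it}\quad\mbox{and}\quad|v\times y|=\kappa\equiv\sqrt{1-\rho^2}
\end{equation}
for some constant $\rho\in[0,1]$. There are three kinds of geodesic.
\begin{itemize}
\item If $\rho=1$, then $v$ is constant and $x=(\cos t,v\sin t)$. These are the
{\em meridians\/}. They have length $2\pi$ in $S^n$ and $\pi$ in~$\RP^n$.
\item If $\rho=0$, then $v$ is constant, $z=s=0$, and
$\dot y=b(0)\,v\times y$. These are the great circles in the equator. We call
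them {\em equatorial\/}. They have length $2\pi/b(0)$ in $S^n$ and $\pi/b(0)$
in~$\RP^n$.
\item If $0<\rho<1$, we call the geodesic {\em ordinary\/}. The initial
conditions of the ordinary geodesics form a dense open set.
\end{itemize}

Let $m=p/q$ be a positive rational number in lowest terms. Let $N$ be the least
positive integer for which $N(m+1)$ is an even integer. Thus $N=q$ if $pq$ is
odd and $N=2q$ otherwise. We shall say that $\pp(b,c)$ has {\em type\/}~$m$ if
$b(0)=m$ and every ordinary geodesic is an embedded circle, of length $2\pi q$
in $S^n$ and of length $\pi N$ in~$\RP^n$. Such a structure is Zoll on both
manifolds.

\begin{prop}\label{type}
Structures of different types are not isomorphic, either on $S^n$ or
on~$\RP^n$. A structure of type $m\neq1$ is not tame on either manifold, and it
is not projectively flat on any non-empty open set.
\end{prop}
\begin{proof}
Define the {\em multiplicity\/} of a geodesic $\gamma$ to be the upper limit of
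${\mathrm{length}}(\gamma')/{\mathrm{length}}(\gamma)$ as the initial
conditions of the geodesic $\gamma'$ approach those of~$\gamma$. Only finitely
many lengths occur. Along a sequence on which its length is constant, $\gamma'$
converges smoothly to a multiple cover of~$\gamma$. Consequently the
multiplicity is the same whichever Riemannian metric is used to measure length,
and it is preserved by isomorphisms. Ordinary geodesics have multiplicity one.
For the others we find
\begin{equation}\label{multiplicities}
\begin{array}{c|cc}
&\mbox{meridians}&\mbox{equatorial}\\ \hline
\rule{0pt}{13pt}S^n&q&qm\\
\RP^n&N&Nm\end{array}\end{equation}
If $m\neq1$, the two entries in each row are different. The meridians cover the
manifold and the equatorial geodesics do not. So we can tell which family is
responsible for any multiplicity greater than one. Both entries, and hence
their ratio~$m$, are therefore determined by the projective structure.

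For a tame structure, length depends continuously on the geodesic and all
multiplicities are one. This forces~$m=1$. A flat projective structure on $S^n$
is standard, because its developing map is a covering of the round sphere. In
particular it is tame. So if $m\neq1$, the projective Weyl curvature is not
identically zero. Being real-analytic, it vanishes on no open set.
\end{proof}

\begin{thm}\label{explicit}
For every positive rational $m=p/q$, the structure $\pp(m,0)$ has type~$m$. It
is standard when~$m=1$. When $n=3$, its ordinary geodesics in $S^3$ are
$(p,q)$ torus knots.
\end{thm}
\begin{proof}
Here $v$ is constant. Write $y=sv+\eta$ with $\eta\in v^\perp$, and give
$v^\perp$ the complex structure $\eta\mapsto v\times\eta$. Then (\ref{system})
says that $\dot\eta=im\eta$. As a curve in ${\mathbb{C}}\oplus v^\perp$, the
geodesic is therefore
$$t\longmapsto(z+is,\eta)=(\rho\,e^{it},e^{imt}\eta_0),
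\quad\mbox{where }|\eta_0|=\kappa.$$
Suppose $0<\rho<1$. Then $x(t+L)=\pm x(t)$ if and only if
$e^{iL}=e^{imL}=\pm1$, a condition that does not involve~$t$. With the plus sign
it says that $L\in2\pi q{\mathbb{Z}}$. With either sign allowed it says that
$L\in\pi N{\mathbb{Z}}$. The remaining assertions can be read off from the
formula.
\end{proof}
\begin{cor}
Each of $\RP^3$, $\RP^7$, $S^3$, and $S^7$ carries infinitely many mutually
non-isomorphic real-analytic Zoll projective structures that are neither flat
nor tame.
\end{cor}
\noindent{\bf Remarks}\enskip In terms of quaternion or octonion
multiplication,
$$\textstyle E_x(v)=\frac12(1+b)\,vx+\frac12(1-b)\,xv,$$
so (\ref{trefoils}) is the case $m=2/3$. By~\cite{D,RW}, no Riemannian metric
has the geodesics of a structure of type~$m\neq1$.

\section{The monodromy}\label{monodromy_section}
When $c\neq0$, the vector $v$ moves and the ordinary geodesics need not close.
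We shall see that their failure to do so is measured by a single rotation
of~$\R^3$.

Fix an ordinary geodesic, parameterised as in~(\ref{harmonic}). Along it we have
the orthonormal vectors
$$e_1=v,\qquad e_2=(y-sv)/\kappa,\qquad e_3=e_1\times e_2.$$
Since $v\times y=\kappa e_3$ and $\dot s=z$, the system (\ref{system}) gives
\begin{equation}\label{frame}\begin{array}{c}
\dot e_1=c\kappa s\,e_3,\qquad\dot e_2=(b-cs^2)\,e_3,\\[4pt]
\dot e_3=-c\kappa s\,e_1-(b-cs^2)\,e_2.\end{array}\end{equation}
It follows that the span $V$ of $e_1,e_2,e_3$ is independent of~$t$. Identify
$V$ with the imaginary quaternions so that, at $t=0$, these three vectors are
$\qi,\qj,\qk$. Define a curve $g$ of unit quaternions by
\begin{equation}\label{spin}
\textstyle\dot g=\frac12\,g\,\Omega,\qquad g(0)=1,\qquad
\mbox{where }\Omega\equiv(b-cs^2)\,\qi-c\kappa s\,\qj.\end{equation}
Then $g\qi g^{-1}$, $g\qj g^{-1}$, $g\qk g^{-1}$ satisfy~(\ref{frame}), so they
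are equal to $e_1,e_2,e_3$.
\begin{lemma}\label{monodromy}
Let $h=g(\pi)\,\qi$ and let $H$ be the rotation $\xi\mapsto h\xi h^{-1}$
of~$V$. Then
$$z(t+\pi)=-z(t),\qquad y(t+\pi)=-Hy(t),\qquad v(t+\pi)=Hv(t).$$
\end{lemma}
\begin{proof}
Adding $\pi$ to $t$ changes the signs of $z$ and~$s$. Since $b$ and $c$ are
even, $\Omega(t+\pi)=\qi\,\Omega(t)\,\qi^{-1}$. By uniqueness of solutions,
$g(t+\pi)=h\,g(t)\,\qi^{-1}$. Hence $e_1(t+\pi)=He_1(t)$ and
$e_2(t+\pi)=-He_2(t)$. It remains to recall that $y=se_1+\kappa e_2$.
\end{proof}
The angle of the rotation $H$ is determined by the real part of~$h$. To see how
this depends on~$\rho$, let us write
$$g=g_0+g_1\qi+\rho\kappa\,(g_2\qj+g_3\qk)$$
and set
$$\textstyle
\alpha\equiv\frac12\,b(\rho\cos t)-\frac12\,\rho^2\,c(\rho\cos t)\sin^2t,\qquad
\delta\equiv\frac12\,c(\rho\cos t)\sin t.$$
Then $\frac12\Omega=\alpha\qi-\rho\kappa\delta\qj$ and (\ref{spin}) becomes
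\begin{equation}\label{linear}
\begin{array}{ll}
\dot g_0=-\alpha g_1+\rho^2(1-\rho^2)\,\delta g_2,\qquad
&\dot g_2=\alpha g_3-\delta g_0,\\[4pt]
\dot g_1=\alpha g_0+\rho^2(1-\rho^2)\,\delta g_3,
&\dot g_3=-\alpha g_2-\delta g_1,
\end{array}\end{equation}
with initial value $(1,0,0,0)$. This system makes sense for all
$\rho\in[0,1]$, and its coefficients are even in~$\rho$. We use it to define a
function of~$\rho$, namely
$$\Phi(b,c)(\rho)\equiv g_1(\pi).$$
For an ordinary geodesic we have ${\mathrm{Re}}\,h=-\Phi(b,c)(\rho)$. If either
$c=0$ or $\rho=0$, the equations for $g_0$ and $g_1$ can be integrated at once,
giving
\begin{equation}\label{special_values}
\Phi(b,0)(\rho)=\sin\Big(\frac12\int_0^\pi b(\rho\cos t)\,dt\Big),\qquad
\Phi(b,c)(0)=\sin\frac{\pi b(0)}2.\end{equation}

Now suppose that $\Phi(b,c)$ is the constant $\sin(\pi m/2)$, as it is for the
structure $\pp(m,0)$. Then ${\mathrm{Re}}\,h=\cos(\pi(m+1)/2)$, and we arrive
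at the following.
\begin{lemma}\label{closing}
Suppose that
\begin{equation}\label{closing_equation}
\Phi(b,c)\equiv\sin(\pi m/2).\end{equation}
Then, for every ordinary geodesic, $H$ is a rotation through the angle
$\pi(m+1)$ about some axis. In particular, $H$ has order~$N$.
\end{lemma}

\section{Deformations}\label{deformation_section}
In this section $m$ is a positive rational number that is not an odd integer.
Equivalently, $\cos(\pi m/2)\neq0$.

\subsection{Closing the geodesics}
Introduce two Banach spaces of even power series with real coefficients:
$$\begin{array}{l}
\A\equiv\big\{a=\sum_ka_kz^{2k}\mbox{ s.t.\ }
\|a\|_\A\equiv\sum_k4^k|a_k|<\infty\big\},\\[5pt]
\B\equiv\big\{a=\sum_ka_k\rho^{2k}\mbox{ s.t.\ }
\|a\|_\B\equiv\sum_k\sqrt{1+k}\;4^k|a_k|<\infty\big\}.
\end{array}$$
Their elements are real-analytic on $(-2,2)$ and are bounded there by their
norms. The following lemma is proved in the Appendix.
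\begin{lemma}\label{analytic}
The map $\Phi$ is real-analytic from $\A\times\A$ to~$\B$. Its derivative with
respect to $b$ at the point $(m,0)$ is an isomorphism $\A\to\B$.
\end{lemma}
The implicit function theorem now provides a real-analytic map $c\mapsto b_c$,
from a neighbourhood of $0$ in $\A$ into~$\A$, such that $b_0=m$ and $(b_c,c)$
satisfies~(\ref{closing_equation}). After shrinking the neighbourhood we may
suppose that $0<b_c<m+1$ on $[-1,1]$. By~(\ref{special_values}) we have
$\sin(\pi b_c(0)/2)=\sin(\pi m/2)$. Since $\cos(\pi m/2)\neq0$, we may also
suppose that
$$b_c(0)=m.$$
By Lemmas~\ref{monodromy} and~\ref{closing}, all geodesics of $\pp(b_c,c)$ are
closed.

\subsection{Embeddedness}
We have still to exclude self-intersections. A compactness argument will not
do, because ordinary geodesics accumulate on multiply covered ones. We need
estimates that keep track of $\rho$ and~$\kappa$.

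Put $\epsilon=\|c\|_\A$ and fix an ordinary geodesic of $\pp(b_c,c)$. Let
$\omega\in V$ be a unit vector along the axis of~$H$, with its sign chosen so
that $\langle v(0),\omega\rangle\geq0$. From (\ref{frame}) we have
$|\dot v|\leq\epsilon\rho\kappa|\sin t|$, whence
$$|v(t)-v(0)|\leq2\epsilon\rho\kappa\quad\mbox{for }0\leq t\leq\pi.$$
On the other hand, Lemmas~\ref{monodromy} and~\ref{closing} give
$$\begin{array}{rcl}|v(\pi)-v(0)|\;=\;|Hv(0)-v(0)|
&=&2\,|\cos(\pi m/2)|\,|v(0)\times\omega|\\[4pt]
&\geq&\sqrt2\,|\cos(\pi m/2)|\,|v(0)-\omega|.\end{array}$$
With $C\equiv2+\sqrt2/|\cos(\pi m/2)|$, it follows that
\begin{equation}\label{near_axis}
|v(t)-\omega|\leq C\epsilon\rho\kappa\end{equation}
for $0\leq t\leq\pi$. The same then holds for all~$t$, because
$v(t+\pi)=Hv(t)$ and $H\omega=\omega$.

There are two consequences when $\epsilon$ is small. In both, how small it
must be depends only on~$m$. Firstly, $y(t)$ never lies on the axis of~$H$,
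since
$$|y\times\omega|\geq|y\times v|-|v-\omega|\geq\kappa(1-C\epsilon)>0.$$
Secondly, consider the plane curve $\zeta\equiv z+i\langle y,\omega\rangle$. We
know that $\langle y,v\rangle=s$, that $\langle\dot y,v\rangle=z$, and that
$|\dot y|\leq m+2$. Thus (\ref{harmonic}) and (\ref{near_axis}) give
$$|\zeta-\rho\,e^{it}|\leq C\epsilon\rho\quad\mbox{and}\quad
|\dot\zeta-i\rho\,e^{it}|\leq(m+2)\,C\epsilon\rho.$$
So $\zeta$ never vanishes, and it has a continuous argument that is strictly
increasing and uniformly close to~$t$. By Lemma~\ref{monodromy} we also have
$\zeta(t+\pi)=-\zeta(t)$. Therefore
$$\arg\zeta(t+\pi)=\arg\zeta(t)+\pi.$$

Now suppose that $x(t_2)=\pm x(t_1)$. Then $\zeta(t_2)=\pm\zeta(t_1)$. By what
we have just shown, $t_2=t_1+k\pi$ for some integer~$k$ and the sign
is~$(-1)^k$. Lemma~\ref{monodromy} now says that $H^k$ fixes~$y(t_1)$. As this
vector is off the axis, $H^k$ is the identity and $N$ divides~$k$. Conversely,
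if $N$ divides~$k$, then $x(t+k\pi)=(-1)^kx(t)$ for all~$t$. The geodesic is
therefore an embedded circle of length $\pi N$ in~$\RP^n$. The least positive
even multiple of $N$ is~$2q$, so in $S^n$ it is an embedded circle of
length~$2\pi q$. This establishes our second theorem.

\begin{thm}\label{deformations}
Let $m$ be a positive rational number that is not an odd integer. There is a
ball ${\mathcal{U}}_m$ about the origin in $\A$ and a real-analytic map
${\mathcal{U}}_m\ni c\mapsto b_c\in\A$, with $b_0=m$, such that $\pp(b_c,c)$ has
type~$m$ for every $c\in{\mathcal{U}}_m$. In particular, $\pp(b_c,c)$ is a Zoll
projective structure on $S^n$ and on~$\RP^n$.
\end{thm}
\noindent{\bf Remark}\enskip The hypothesis excludes the standard structure,
for which~$m=1$. When $m$ is an odd integer, the monodromy $H$ is required to
be the identity, and this is three conditions on a rotation. Otherwise only its
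angle is prescribed. This is a single condition, and we have two functions with
which to meet it.

\section{Projective equivalence}\label{equivalence_section}
It remains to show that the deformations in Theorem~\ref{deformations} are not
induced by diffeomorphisms.

\subsection{Polar coordinates}
Away from the poles, write
$$y=Ru\quad\mbox{and}\quad z=R\tau,\qquad
\mbox{where }u\in S^{n-1}\mbox{ and }R=(1+\tau^2)^{-1/2}.$$
We regard $b$ and $c$ as functions of $\tau\in\R$. Complex numbers will act on
$T_uS^{n-1}$ by way of the almost complex structure $J\xi=u\times\xi$. Along
any geodesic of~$\pp(b,c)$, the vectors $u$ and $v$ stay in a three-dimensional
subspace closed under the cross product. The unit sphere of this subspace is
totally geodesic in $S^{n-1}$ and $J$ is parallel on it. We may therefore treat
$J$ as a constant in the following calculation, even when~$n=7$. We write
$\nabla$ for the round connection on~$S^{n-1}$.

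Decompose $v=\lambda u+w/R$ with $w\perp u$ and put
$$\varphi\equiv z-ibR=R\,(\tau-ib).$$
The first two equations of (\ref{system}) say that
$$\dot R=\lambda z,\qquad R^2\dot\tau=-\lambda,\qquad R^2\dot u=\varphi w.$$
The third says that $\dot v=-ic\lambda Rw$. Its components along $u$ and
orthogonal to $u$ give
$$R^2\dot\lambda=\tau|w|^2\quad\mbox{and}\quad
\nabla_tw=i\lambda\,(b-cR^2)\,w.$$
Let a prime denote $R^2\,d/dt$, taken covariantly on vectors. This amounts to
a change of parameter. Eliminating $\lambda$ and~$w$, we obtain
\begin{equation}\label{polar}
u''=\Big(\frac{f_\tau}f+\beta J\Big)\,\tau'u'\quad\mbox{and}\quad
\tau''=-\frac{\tau}{f^2}\,|u'|^2,\end{equation}
where $f$ and $\beta$ are the real-analytic functions of $\tau$ given by
\begin{equation}\label{f_and_beta}
f=|\varphi|=R\sqrt{\tau^2+b^2}\quad\mbox{and}\quad
\beta={\mathrm{Im}}\,\frac{\varphi_\tau}\varphi-R^2(b-cR^2).\end{equation}
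Thus (\ref{polar}) are the geodesic equations of a connection representing
$\pp(b,c)$ on $\R\times S^{n-1}$. Observe that $f$ determines~$b$, after which
$\beta$ determines~$c$. Also, if $b(0)=m$, then
\begin{equation}\label{at_equator}
f(0)=m\quad\mbox{and}\quad\beta(0)=\frac1m-m+c(0).\end{equation}

\subsection{The moduli}
We can now compare two of our structures.
\begin{thm}\label{inequivalent}
Suppose that neither $m$ nor $1/m$ is an odd integer. Let
$c,\tilde c\in{\mathcal{U}}_m$ satisfy $c(0)=\tilde c(0)=0$. If some
diffeomorphism of $\RP^n$ takes $\pp(b_c,c)$ to
$\pp(b_{\tilde c},\tilde c)$, then $c=\tilde c$.
\end{thm}
\begin{proof}
By hypothesis, the multiplicities $N$ and $Nm$ in (\ref{multiplicities}) are
distinct and greater than one. The diffeomorphism therefore permutes the
meridians and preserves the equator. It fixes the common point of the
meridians, so it has a lift to $S^n$ that fixes both poles. In polar
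coordinates, this lift has the form
$$(\tau,u)\longmapsto\big(T(\tau,u),U(u)\big),\quad\mbox{where }T_\tau>0
\mbox{ and }T(0,u)=0,$$
and where $U$ is a diffeomorphism of~$S^{n-1}$. Let $\tilde f$ and
$\tilde\beta$ be the functions (\ref{f_and_beta}) for the second structure.
These functions and their derivatives will be evaluated at~$T$.

Projectively equivalent connections have geodesic equations that differ by a
$1$-form times the velocity. Hence there is a $1$-form, whose value on the
velocity we write as $\Upsilon=\Upsilon_0\tau'+\Upsilon_1(u')$, such that along
every solution of~(\ref{polar}) we have
\begin{equation}\label{angular}\begin{array}{l}\displaystyle
(\nabla dU)(u',u')+\tau'\,dU\Big(\frac{f_\tau}f+\beta J\Big)u'\\[8pt]
\displaystyle\qquad\qquad\qquad
=T'\Big(\frac{\tilde f_\tau}{\tilde f}+\tilde\beta J\Big)dU\,u'
+\Upsilon\,dU\,u'\end{array}\end{equation}
and
\begin{equation}\label{radial}
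T''=-\frac{T}{\tilde f^2}\,|dU\,u'|^2+\Upsilon\,T'.\end{equation}
Here $T'=T_\tau\tau'+d_uT(u')$. At each point, these are identities between
quadratic forms in~$(\tau',u')$.

Consider first the terms of (\ref{angular}) that are bilinear in $\tau'$
and~$u'$. They give an identity between linear maps. Compose it with $dU^{-1}$
and separate the trace from the trace-free part to obtain
\begin{equation}\label{mixed}
\frac{f_\tau}f=T_\tau\frac{\tilde f_\tau}{\tilde f}+\Upsilon_0
\quad\mbox{and}\quad
\beta\;dU\,J\,dU^{-1}=T_\tau\,\tilde\beta\,J.\end{equation}
By (\ref{at_equator}) we have $\beta(0)=\tilde\beta(0)=1/m-m\neq0$. At $\tau=0$
the second equation therefore reads $dU\,J\,dU^{-1}=T_\tau(0,u)J$. Squaring
shows that $T_\tau(0,u)=1$. So $dU$ commutes with~$J$, and
\begin{equation}\label{betas}
\beta=T_\tau\,\tilde\beta\quad\mbox{everywhere}.\end{equation}

Next, the terms of (\ref{angular}) that are quadratic in $u'$ give
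$$(\nabla dU)(u',u')\equiv\tilde\beta\;d_uT(u')\,J\,dU\,u'
\quad\mbox{modulo }\R\,dU\,u'.$$
The left hand side is independent of~$\tau$, and the right hand side vanishes
when~$\tau=0$. Hence $\tilde\beta\,d_uT=0$. The zeros of the real-analytic
function $\beta$ are isolated. From (\ref{betas}) we conclude that $d_uT=0$, so
$T$ is a function of $\tau$ alone.

Equation (\ref{radial}) now reads
$$T_{\tau\tau}\,\tau'^2-\frac{\tau\,T_\tau}{f^2}\,|u'|^2
=-\frac{T}{\tilde f^2}\,|dU\,u'|^2+\Upsilon\,T_\tau\,\tau'.$$
Putting $\tau'=0$ at some $\tau\neq0$, we see that $U$ multiplies the round
metric by a constant. Comparing volumes shows that this constant is one. Hence
$$\frac{\tau\,T_\tau}{f^2}=\frac{T}{\tilde f^2}.$$
Putting $u'=0$ instead gives $\Upsilon_0=T_{\tau\tau}/T_\tau$. The first
equation of (\ref{mixed}) then says that $f/(T_\tau\tilde f)$ is constant, and
its value at $\tau=0$ is one. Substituting $f=T_\tau\tilde f$ in the last
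display yields $T\,T_\tau=\tau$, so that $T=\tau$. Therefore $f=\tilde f$ and,
by~(\ref{betas}), also $\beta=\tilde\beta$. As observed
after~(\ref{f_and_beta}), this implies that $c=\tilde c$.
\end{proof}
\begin{cor}
On each of $\RP^3$ and $\RP^7$ there is a family of mutually non-isomorphic
real-analytic Zoll projective structures, parameterised by an open ball in an
infinite-dimensional Banach space. None of them is projectively flat on any
non-empty open set.
\end{cor}
\begin{proof}
Take $m=2$, for example, and let $c$ range over those elements of
${\mathcal{U}}_2$ that vanish at the origin. Apply
Theorems~\ref{deformations} and~\ref{inequivalent} and
Proposition~\ref{type}.
\end{proof}

\section*{Appendix: on the Abel transform}
Here we prove Lemma~\ref{analytic}. The transform
$$({\mathcal{I}}a)(\rho)\equiv\int_0^\pi a(\rho\cos t)\,dt$$
appearing in (\ref{special_values}) gains half a derivative, and the norm of
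$\B$ was chosen to record this gain. We must check that the nonlinear terms of
$\Phi$ gain as much.

Since $1+j+k\leq(1+j)(1+k)$, the space $\B$ is a commutative Banach algebra
under multiplication of functions. Evaluation at any $\rho\in[0,1]$ is a
continuous homomorphism $\B\to\R$. Let
$$W_k\equiv\int_0^\pi\cos^{2k}t\,dt=\frac\pi{4^k}\binom{2k}k.$$
By Wallis's formula, $\sqrt{1+k}\,W_k$ lies between two positive constants
independent of~$k$. Let $K$ be the larger of them.
\begin{lemma}\label{abel}
The transform ${\mathcal{I}}:\A\to\B$ is an isomorphism of Banach spaces. For
$a\in\A$, the map $t\mapsto a(\rho\cos t)$ is continuous from $(0,\pi)$ to~$\B$,
and
$$\int_0^\pi\|a(\rho\cos t)\|_\B\,dt\leq K\|a\|_\A.$$
\end{lemma}
\begin{proof}
The first statement holds because ${\mathcal{I}}(z^{2k})=W_k\rho^{2k}$. The
series $\sum_ka_k\cos^{2k}t\,\rho^{2k}$ converges in $\B$, uniformly for $t$
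in compact subsets of~$(0,\pi)$, which gives continuity. The integral is equal
to $\sum_k\sqrt{1+k}\,W_k\,4^k|a_k|$.
\end{proof}
\begin{proof}[Proof of Lemma~\ref{analytic}]
Let $M(t)$ be the coefficient matrix of the linear system~(\ref{linear}). Up to
sign, its non-zero entries are $\alpha$, $\delta$, and
$\rho^2(1-\rho^2)\delta$. It depends linearly on~$(b,c)$. By Lemma~\ref{abel},
it is a continuous function on $(0,\pi)$ with values in the Banach algebra of
$4\times4$ matrices over~$\B$, and
$$\int_0^\pi\|M(t)\|\,dt\leq K'\big(\|b\|_\A+\|c\|_\A\big)$$
for some constant~$K'$. Consider the series
$${\mathrm{Id}}+\sum_{k\geq1}\;\int_{0<t_1<\cdots<t_k<\pi}
M(t_k)\cdots M(t_1)\,dt_1\cdots dt_k.$$
The $k!$ orderings of the variables fill out the cube $(0,\pi)^k$. The $k$th
term is therefore the restriction to the diagonal of a symmetric $k$-linear map
on $\A\times\A$ whose norm is at most $(K')^k/k!$. So the series defines a
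real-analytic map from $\A\times\A$ to the matrices over~$\B$. Evaluated at any
$\rho\in[0,1]$, it is the usual series for the fundamental solution of
(\ref{linear}) at time~$\pi$. Thus $\Phi$ is one of its entries and is
real-analytic from $\A\times\A$ to~$\B$.

Finally, (\ref{special_values}) says that
$\Phi(b,0)=\sin(\frac12{\mathcal{I}}b)$ in the algebra~$\B$, and
${\mathcal{I}}m=\pi m$. The derivative with respect to $b$ at $(m,0)$ is
therefore
$$\textstyle\frac12\cos(\pi m/2)\,{\mathcal{I}}:\A\to\B.$$
Since $m$ is not an odd integer, this is an isomorphism by Lemma~\ref{abel}.
\end{proof}

\end{document}
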